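\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\mb}{\overline{m}}
\newcommand{\tz}{\tilde z}
\newcommand{\p}{\partial}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Adaptation in temporally changing environments:\\ a short proof of the general formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a nonlocal PDE model for a population that adapts, by mutation and selection, to an optimum moving arbitrarily along a line. The main theorem of Roques, Patout, Bonnefon and Martin on this model is an explicit formula for a cumulant generating function, which solves a nonlocal transport equation. We prove this theorem in a few lines, for every classical solution and every continuous motion of the optimum. The nonlocal term is the same on all characteristic curves, and the formula is the difference between the chain rule on one curve and the chain rule on another. No auxiliary equation has to be solved.

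We also derive the transport equation directly from the model, and recover the formulas for the mean fitness and the fitness variance. No result of the original paper is used in the proofs.
\end{abstract}

\section{Introduction and main assumptions}

The survival of an asexual population in a changing environment, such as a pathogen exposed to a drug, depends on the whole trajectory of its mean fitness. In Fisher's geometrical model, a phenotype is a vector $\x\in\R^n$, $n\ge1$, and fitness decreases quadratically with the distance to an optimum. When the optimum moves along the direction $\bu=(1,0,\ldots,0)$, the fitness at time $t$ is
\[
m(t,\x)=-\frac{\|\x-\delta(t)\,\bu\|^2}{2}.
\]
Our only assumption on $\delta$ is that it is continuous on $\R_+=[0,+\infty)$. If mutations act as a diffusion with parameter $\mu>0$, the phenotype distribution $q$ satisfies
\begin{equation}\label{eq:q}
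\p_t q=\frac{\mu^2}{2}\Delta q+\big(m(t,\x)-\mb(t)\big)\,q,
\qquad
\mb(t)=\int_{\R^n}m(t,\x)\,q(t,\x)\,d\x .
\end{equation}

For a fixed optimum, Alfaro and Carles \cite{AlfCar17} solved \eqref{eq:q} in dimension one by reducing it to the heat equation. Another approach, developed in \cite{MarRoq16,GilHam17,HamLav20}, is to write a nonlocal transport equation for a cumulant generating function. For a moving optimum, Gaussian solutions were computed in \cite{LorChi15} in a periodic environment, and more recently in \cite{PatWac24} for general quadratic landscapes. Roques, Patout, Bonnefon and Martin \cite{RPBM20} treated general functions $\delta$ and non-Gaussian initial data; see also \cite{Lav23} for later work on this question. Their main theorem \cite[Theorem~2.6]{RPBM20} gives the cumulant generating function of two fitness components, and leads to a formula for $\mb(t)$ at all times. (We follow the numbering of the arXiv version.)

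The only proof of this theorem that we know of is the original one, which has three steps. An auxiliary nonlocal problem with constant coefficients is solved first (Proposition~2.5 there). Next comes a system of differential equations that a time-dependent change of variables should satisfy in order to reduce the transport equation to that problem (Lemma~5.1). This system is then solved. The transport equation itself is obtained from a degenerate parabolic equation for a bivariate density, which is constructed with the Riesz representation theorem.

Compared with that argument, ours needs neither the auxiliary problem, nor the reduction lemma, nor the system. We observe that the curves appearing in the statement of the theorem are characteristics of the \emph{original} transport equation, which takes one differentiation to check. Subtracting the chain rule along two of them gives the result. The method of characteristics is classical, and the idea of removing a nonlocal term by a subtraction is already used in \cite{RPBM20} for the auxiliary problem. The simplification comes from applying it to the original equation. We also dispense with the bivariate density, and we replace the integrations by parts behind the formula for $\mb(t)$ with one exact derivative.

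The results are stated in Section~\ref{sec:results}, discussed in Section~\ref{sec:discussion} and proved in Section~\ref{sec:proofs}. The proof of the main theorem is Section~\ref{sec:proofmain}, and it can be read independently of the other proofs.

\section{Main results}\label{sec:results}

\subsection{Solutions of the Cauchy problem}

By a solution of \eqref{eq:q} we mean a nonnegative classical solution $q\in C^{1,2}(\R_+\times\R^n)$, bounded on $[0,T]\times\R^n$ for every $T>0$, such that $q(t,\cdot)$ has integral $1$ for all $t$, the function $\mb$ is finite and continuous, and $q_0=q(0,\cdot)$ satisfies
\begin{equation}\label{eq:q0}
\int_{\R^n}e^{b\|\x\|}\,q_0(\x)\,d\x<+\infty\quad\text{for all }b>0 .
\end{equation}
The solutions considered in \cite[Section~2.1]{RPBM20} belong to this class. We use no existence or uniqueness theorem: our statements hold for every such $q$.

\subsection{Fitness components and cumulant generating functions}

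Set $\ba(t)=(\delta(t),1)$. The fitness is an affine function of the two components $x_1$ and $-\|\x\|^2/2$:
\begin{equation}\label{eq:m}
m(t,\x)=\ba(t)\cdot\Big(x_1,-\frac{\|\x\|^2}{2}\Big)-\frac{\delta(t)^2}{2}.
\end{equation}
For $\zeta=(\zeta_1,\zeta_2)$ in $\Pi:=\R\times\R_+$, their cumulant generating function is
\begin{equation}\label{eq:defC}
C(t,\zeta)=\ln\int_{\R^n}q(t,\x)\,E_\zeta(\x)\,d\x,
\qquad
E_\zeta(\x)=\exp\Big(\zeta_1x_1-\zeta_2\frac{\|\x\|^2}{2}\Big).
\end{equation}
In \cite{RPBM20}, the same function is written in terms of the joint density of the components. The form \eqref{eq:defC} also makes sense when there is no such density, as for $n=1$, where the components lie on a parabola. Below, $\nabla$, $\p_1$ and $\p_2$ refer to the variable $\zeta$, derivatives on the boundary are one-sided, and $C_0=C(0,\cdot)$.

\begin{proposition}\label{prop:transport}
Let $q$ be a solution of \eqref{eq:q}. The function \eqref{eq:defC} belongs to $C^1(\R_+\times\Pi)$, is smooth in $\zeta$, and satisfies
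\begin{equation}\label{eq:C}
\left\{
\begin{array}{l}
\p_tC(t,\zeta)=\big(\ba(t)-\mu^2\zeta_2\,\zeta\big)\cdot\nabla C(t,\zeta)-\ba(t)\cdot\nabla C(t,0)+\gamma(\zeta),\\[1mm]
C(0,\zeta)=C_0(\zeta),\qquad C(t,0)=0,
\end{array}\right.
\end{equation}
where $\gamma(\zeta)=\mu^2(\zeta_1^2-n\,\zeta_2)/2$.
\end{proposition}

This is the problem of \cite[Theorem~2.4]{RPBM20}. The gradient and Hessian of $C(t,\cdot)$ at $0$ are the mean and covariance of the components. By \eqref{eq:m}, the mean and the variance of fitness are therefore
\begin{equation}\label{eq:moments}
\mb(t)=\ba(t)\cdot\nabla C(t,0)-\frac{\delta(t)^2}{2},
\qquad
V_m(t)=\ba(t)\cdot\nabla^2C(t,0)\,\ba(t).
\end{equation}

\subsection{General formulas for the mean fitness and the fitness variance}

We now state the main theorem of \cite{RPBM20}. It concerns any solution of \eqref{eq:C}, whether or not it comes from a phenotype distribution.

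\begin{theorem}\label{th:main}
For $t,z\ge0$ and $\tz\in\R$, define $\phi_t(z,\tz)=(y_1(t,z,\tz),y_2(z))\in\Pi$ by
\begin{align*}
y_1(t,z,\tz)&=\int_0^z\delta(z+t-r)\,\frac{\cosh(\mu r)}{\cosh(\mu z)}\,dr+(z-\tz)\,\frac{\cosh(\mu(z+t))}{\cosh(\mu z)},\\
y_2(z)&=\frac{\tanh(\mu z)}{\mu}.
\end{align*}
Let $C\in C^1(\R_+\times\Pi)$ solve \eqref{eq:C}. Set $\beta(t,z,\tz)=\gamma(\phi_t(z,\tz))$, $Q_0=C_0\circ\phi_0$ and
\[
Q(t,z,\tz)=\int_0^t\big[\beta(t-s,z+s,\tz+s)-\beta(t-s,s,s)\big]\,ds+Q_0(z+t,\tz+t)-Q_0(t,t).
\]
Then, for all $t,z\ge0$ and $\tz\in\R$,
\begin{equation}\label{eq:main}
C(t,\phi_t(z,\tz))=Q(t,z,\tz).
\end{equation}
\end{theorem}

The original statement also assumes $\delta(0)=0$ and $\tz\ge0$; neither is needed.

The map $\phi_t$ only reaches points with $\zeta_2<1/\mu$, but the same argument gives $C$ on the whole of $\Pi$. Set
\[
c(t)=\cosh(\mu t),\qquad
\sigma(t)=\mu\tanh(\mu t),\qquad
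H_\delta(t)=\mu\int_0^t\delta(r)\,\frac{\sinh(\mu r)}{\cosh(\mu t)}\,dr,\qquad
\theta(t)=\phi_0(t,t),
\]
and, for $v\ge0$ and $h\in\R$,
\[
G(v,h,\zeta)=\frac{v\,\zeta_1^2+2h\,\zeta_1-h^2\zeta_2}{2(1+v\,\zeta_2)}-\frac n2\ln(1+v\,\zeta_2).
\]

\begin{proposition}\label{prop:closed}
Let $C\in C^1(\R_+\times\Pi)$ solve \eqref{eq:C}. For all $t\ge0$ and $\zeta\in\Pi$,
\begin{equation}\label{eq:closed}
C(t,\zeta)=G(\sigma,H_\delta,\zeta)
+C_0\left(\theta+\frac{1}{1+\sigma\zeta_2}\Big(\frac{\zeta_1-H_\delta\,\zeta_2}{c},\frac{\zeta_2}{c^2}\Big)\right)-C_0(\theta),
\end{equation}
where $c,\sigma,H_\delta,\theta$ are evaluated at $t$. In particular, \eqref{eq:C} has at most one solution of class $C^1$.
\end{proposition}

Differentiating \eqref{eq:closed} and \eqref{eq:main} at the origin, we recover Corollaries~2.7 and~2.8 of \cite{RPBM20}. In both statements, $q$ is a solution of \eqref{eq:q}, $C$ is given by \eqref{eq:defC}, $R(t,z)=Q(t,z,z)$ and $R_0(t)=C_0(\theta(t))$.

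\begin{corollary}\label{cor:mean}
The mean fitness is
\[
\mb(t)=\p_zR(t,0)-\frac{\delta(t)^2}{2}
=-\mu\,\frac n2\tanh(\mu t)-\frac12\big(H_\delta(t)-\delta(t)\big)^2+R_0'(t),
\]
and
\begin{equation}\label{eq:R0}
R_0'(t)=\frac{\delta(t)-H_\delta(t)}{\cosh(\mu t)}\,\p_1C_0(\theta(t))+\frac{1}{\cosh^2(\mu t)}\,\p_2C_0(\theta(t)).
\end{equation}
\end{corollary}

\begin{corollary}\label{cor:var}
If $\delta$ is of class $C^1$, the fitness variance is
\[
V_m(t)=\p_{zz}R(t,0)+\frac{\delta'(t)}{\cosh(\mu t)}\,\p_{\tz}Q(t,0,0).
\]
\end{corollary}

\section{Discussion}\label{sec:discussion}

Two features of \eqref{eq:C} account for Theorem~\ref{th:main}. The nonlocal term depends on time only, so it cancels between any two characteristics. Moreover, the characteristic equation $Y'(s)=\ba(t-s)-\mu^2Y_2Y$ is a Riccati system, which the usual substitution makes linear: if $w>0$ satisfies $w'=\mu^2Y_2\,w$, then $(wY)'=w\,\ba(t-s)$ and hence $w''=\mu^2w$. The choice $w(s)=\cosh(\mu(z+s))$ produces the map $\phi_t$. The choice $w(s)=\cosh(\mu s)+\mu\zeta_2\sinh(\mu s)$ produces the characteristic starting from an arbitrary $\zeta\in\Pi$.

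Formula \eqref{eq:closed} has a familiar meaning. The function $G(v,h,\cdot)$ is the cumulant generating function of the components under the normal law $\mathcal N(h\bu,vI_n)$. The right-hand side of \eqref{eq:closed} corresponds to a mixture of the laws $\mathcal N(H_\delta\bu+\x/c,\sigma I_n)$, with weights proportional to $q_0(\x)E_\theta(\x)$. For $\delta\equiv0$ and $n=1$, this is the Mehler-type formula of \cite{AlfCar17}, up to a rescaling of time. Mixtures of this kind are also known in linear filtering with non-Gaussian initial data \cite{BenKar83,Mak86}; see \cite{PatWac24} for the link between filtering and \eqref{eq:q}. We claim no novelty for this structure, and our proofs do not rely on it.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:transport}}

Fix $T>0$ and let $K=\max_{[0,T]}|\mb|$. As $m\le0$, the function $e^{-Kt}q$ is a bounded subsolution of $\p_tu=(\mu^2/2)\Delta u$ on $(0,T]\times\R^n$. By the maximum principle, a bounded classical subsolution that is continuous up to $t=0$ lies below the bounded solution with the same initial datum \cite[Chapter~2]{Fri64}. Thus $q(t,\cdot)\le e^{Kt}\,\Gamma_t\star q_0$, where $\Gamma_t$ is the density of $\mathcal N(0,\mu^2tI_n)$. With \eqref{eq:q0}, this gives
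\begin{equation}\label{eq:tails}
\sup_{0\le t\le T}\int_{\R^n}e^{b\|\x\|}\,q(t,\x)\,d\x<+\infty\quad\text{for all }b>0 .
\end{equation}
For any polynomial $P$, the product $P(\x)E_\zeta(\x)$ grows at most exponentially in $\x$, locally uniformly in $\zeta\in\Pi$. By \eqref{eq:tails}, the integral $\int qPE_\zeta\,d\x$ has locally uniformly small tails. It is therefore continuous in $(t,\zeta)$, and can be differentiated in $\zeta$ under the integral sign. In particular, $M(t,\zeta):=\int qE_\zeta\,d\x>0$ is smooth in $\zeta$, and $\nabla M$ is continuous in $(t,\zeta)$.

Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $0$. We multiply \eqref{eq:q} by $\chi(\x/k)E_\zeta(\x)$, integrate over $(0,t)\times\R^n$, move the Laplacian onto the test function, and let $k\to+\infty$. By \eqref{eq:tails} and dominated convergence,
\[
M(t,\zeta)=M(0,\zeta)+\int_0^t\!\!\int_{\R^n}q\,\Big[\frac{\mu^2}{2}\Delta_\x E_\zeta+(m-\mb)E_\zeta\Big]\,d\x\,ds .
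\]
The inner integral is continuous in $(s,\zeta)$, so $M$ is of class $C^1$. Since $\nabla E_\zeta=(x_1,-\|\x\|^2/2)\,E_\zeta$ and $M(t,0)=1$, a direct computation and \eqref{eq:m} give
\begin{align*}
\frac{\mu^2}{2}\Delta_\x E_\zeta&=\frac{\mu^2}{2}\big(\|\zeta_1\bu-\zeta_2\x\|^2-n\zeta_2\big)E_\zeta
=\gamma(\zeta)E_\zeta-\mu^2\zeta_2\,\zeta\cdot\nabla E_\zeta,\\
(m-\mb)E_\zeta&=\ba(t)\cdot\nabla E_\zeta-\big(\ba(t)\cdot\nabla M(t,0)\big)E_\zeta .
\end{align*}
Hence $\p_tM=(\ba(t)-\mu^2\zeta_2\zeta)\cdot\nabla M+(\gamma-\ba(t)\cdot\nabla M(t,0))M$. Dividing by $M$ yields \eqref{eq:C}. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}

Fix $t>0$, the case $t=0$ being trivial. We call a $C^1$ curve $Y:[0,t]\to\Pi$ a \emph{characteristic} if $Y'(s)=\ba(t-s)-\mu^2Y_2(s)\,Y(s)$. On such a curve, \eqref{eq:C} gives
\[
\frac{d}{ds}\,C(t-s,Y(s))=\ba(t-s)\cdot\nabla C(t-s,0)-\gamma(Y(s)).
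\]
The first term on the right does not depend on $Y$. We subtract the same identity for a characteristic $Y^0$ with $Y^0(0)=0$, and integrate over $[0,t]$. As $C(t,0)=0$, we get
\begin{equation}\label{eq:key}
C(t,Y(0))=\int_0^t\big[\gamma(Y(s))-\gamma(Y^0(s))\big]\,ds+C_0(Y(t))-C_0(Y^0(t)).
\end{equation}
Now let $Y(s)=\phi_{t-s}(z+s,\tz+s)$. By the definition of $\phi$,
\[
\cosh(\mu(z+s))\,Y(s)=\int_0^{z+s}\ba(z+t-r)\cosh(\mu r)\,dr+\big((z-\tz)\cosh(\mu(z+t)),\,0\big).
\]
On the right, $s$ appears only in the upper limit of the integral. Differentiating, we obtain $Y'+\mu\tanh(\mu(z+s))\,Y=\ba(t-s)$. Since $\mu\tanh(\mu(z+s))=\mu^2Y_2(s)$, the curve $Y$ is a characteristic. The case $z=\tz=0$ provides $Y^0(s)=\phi_{t-s}(s,s)$, with $Y^0(0)=0$. For these two curves, \eqref{eq:key} is exactly \eqref{eq:main}. \qed

\subsection{Proof of Proposition~\ref{prop:closed}}

Fix $t>0$ and $\zeta\in\Pi$. In this proof, $c$ and $\sigma$ are functions of $s\in[0,t]$; they satisfy $c'=c\,\sigma$ and $\sigma'=\mu^2/c^2$. Set $D(s)=1+\sigma(s)\zeta_2$ and
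\[
A(s)=\int_0^s\delta(t-r)\,c(r)\,dr,
\qquad
h(s)=\int_0^s\delta(t-r)\,c(r)\,\big(\sigma(s)-\sigma(r)\big)\,dr .
\]
Then $h'=\sigma'A$. Also $h(t)=H_\delta(t)$, because $c(r)(\sigma(t)-\sigma(r))=\mu\sinh(\mu(t-r))/c(t)$. The characteristic $Y^0$ of Section~\ref{sec:proofmain} is $(A/c,\sigma/\mu^2)$, and it ends at $Y^0(t)=\theta(t)$. Consider the curve
\[
Y=Y^0+\frac1D\Big(\frac{\zeta_1-h\,\zeta_2}{c},\frac{\zeta_2}{c^2}\Big),
\]
which stays in $\Pi$ and starts at $Y(0)=\zeta$. With $w=cD=\cosh(\mu s)+\mu\zeta_2\sinh(\mu s)$, we have
\[
wY_1=AD+\zeta_1-h\,\zeta_2,\qquad wY_2=w'/\mu^2 .
\]
As $h'=\sigma'A$ and $w''=\mu^2w$, it follows that $(wY)'=w\,\ba(t-s)$. Together with $w'=\mu^2Y_2w$, this shows that $Y$ is a characteristic. Finally, using $\sigma'=\mu^2/c^2$ and $h'=\sigma'A$ once more,
\[
\gamma(Y)-\gamma(Y^0)
=h'\,\frac{\zeta_1-h\,\zeta_2}{D}
+\frac{\sigma'}{2}\left(\frac{(\zeta_1-h\,\zeta_2)^2}{D^2}-\frac{n\,\zeta_2}{D}\right)
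=\frac{d}{ds}\,G(\sigma(s),h(s),\zeta).
\]
Since $G(0,0,\zeta)=0$, identity \eqref{eq:key} becomes \eqref{eq:closed}. \qed

\subsection{Proof of Corollaries~\ref{cor:mean} and~\ref{cor:var}}

Differentiating \eqref{eq:closed} at $\zeta=0$ gives
\[
\p_1C(t,0)=H_\delta+\frac{\p_1C_0(\theta)}{c},
\qquad
\p_2C(t,0)=-\frac{n\sigma+H_\delta^2}{2}-\frac{H_\delta\,\p_1C_0(\theta)}{c}+\frac{\p_2C_0(\theta)}{c^2}.
\]
By \eqref{eq:moments}, $\mb(t)$ is thus the sum of $-n\sigma/2-(H_\delta-\delta)^2/2$ and the right-hand side of \eqref{eq:R0}. The latter equals $R_0'(t)=\theta'(t)\cdot\nabla C_0(\theta(t))$, because
\[
\theta(t)=\int_0^t\ba(r)\big(\cosh(\mu r)-\tanh(\mu t)\sinh(\mu r)\big)\,dr,
\quad\text{whence}\quad
\theta'=\Big(\frac{\delta-H_\delta}{c},\frac1{c^2}\Big).
\]

Next, Theorem~\ref{th:main} gives $R(t,z)=C(t,\phi_t(z,z))$, where
\[
\phi_t(z,z)=\frac1{\cosh(\mu z)}\int_0^z\ba(t+r)\cosh(\mu(z-r))\,dr .
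\]
At $z=0$, this curve vanishes and has derivative $\ba(t)$. By \eqref{eq:moments}, $\p_zR(t,0)=\mb(t)+\delta(t)^2/2$, which completes the proof of Corollary~\ref{cor:mean}.

If $\delta$ is of class $C^1$, the same curve is of class $C^2$, with second derivative $(\delta'(t),0)$ at $z=0$. Hence $\p_{zz}R(t,0)=V_m(t)+\delta'(t)\,\p_1C(t,0)$. Moreover, $\phi_t(0,\tz)=(-\tz\cosh(\mu t),0)$, so that $\p_{\tz}Q(t,0,0)=-\cosh(\mu t)\,\p_1C(t,0)$ by \eqref{eq:main}. Corollary~\ref{cor:var} follows. \qed

\end{document}
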